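\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\reldeg}{reldeg}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rto}{\dashrightarrow}

\title{Degrees of compositions of rational maps via B\'ezout's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E05, 14C17, 37F80}

\begin{document}

\begin{abstract}
Let $X$ be a projective variety over an algebraically closed field of any
characteristic, with a big and nef divisor. We give an elementary proof of the
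theorem of Dinh--Sibony, Truong and Dang that the intermediate degrees of dominant
rational self-maps of $X$ are, up to bounded factors, submultiplicative and
independent of the divisor. We cut out the graph of a composition in the product of
the two graphs, one equation at a time, and discard the unwanted components. No form
of Siu's inequality, of the Hodge index theorem or of the moving lemma is used. The
same argument gives the product formula for semi-conjugate maps.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a projective variety of dimension $n$ over an algebraically closed field.
The characteristic is arbitrary, and $X$ need not be smooth or even normal. To a
dominant rational map $f\colon X\rto X$, a big and nef Cartier divisor $H$ and an
integer $0\le i\le n$ is attached the \emph{$i$-th degree}
\[
\deg_{i,H}(f)=(\pi_1^*H^{n-i}\cdot\pi_2^*H^i\cdot[\Gamma_f]).
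\]
Here $\Gamma_f\subset X\times X$ is the closure of the graph of $f$, with projections
$\pi_1$ and $\pi_2$. By the projection formula, normalizing $\Gamma_f$ would give the
same number.

The purpose of this paper is to give a short proof of the following result, which is
\cite[Theorem~1]{Dang}.

\begin{mainthm}\label{thm:A}
Let $H$ and $H'$ be big and nef Cartier divisors on a projective variety $X$ of
dimension $n$, and let $0\le i\le n$.
\begin{enumerate}
\item[(i)] For some $C>0$, all dominant rational maps $f,g\colon X\rto X$ satisfy
\[
\deg_{i,H}(f\circ g)\le C\,\deg_{i,H}(f)\deg_{i,H}(g).
\]
\item[(ii)] For some $C'>0$, all dominant rational maps $f\colon X\rto X$ satisfy
\[
\frac1{C'}\le\frac{\deg_{i,H}(f)}{\deg_{i,H'}(f)}\le C'.
\]
\end{enumerate}
One can take $C=\binom ni m^n$ whenever $|mH|$ maps $X$ birationally onto its image.
\end{mainthm}

By (i) and Fekete's lemma, the \emph{dynamical degree}
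$\lambda_i(f)=\lim_{p\to\infty}\deg_{i,H}(f^p)^{1/p}$ exists. By (ii) it does not
depend on $H$, and the proof of (ii) also shows that it is a birational invariant.

\medskip
Dynamical degrees were introduced for the complex projective space by Russakovskii and
Shiffman \cite{RS}. Dinh and Sibony \cite{DS05,DS04} treated complex projective and
compact K\"ahler manifolds by regularizing positive closed currents. In arbitrary
characteristic, Truong \cite{Truong} combined a quantitative form of Chow's moving
lemma with de Jong's alterations. Dang \cite{Dang} deduced Theorem~\ref{thm:A} from
the inequality
\begin{equation}\label{eq:rKT}
(B^n)\,(A^{n-i}\cdot D^i)\le c_{n,i}\,(A^{n-i}\cdot B^i)\,(B^{n-i}\cdot D^i)
\end{equation}
for nef divisors $A,B,D$. This \emph{reverse Khovanskii--Teissier inequality}
originates in work of Xiao \cite{Xiao} and Popovici \cite{Pop}, and Dang obtained it
by iterating Siu's bigness criterion. Jiang and Li \cite{JL} then proved it with the
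optimal constant $\binom ni$, using Okounkov bodies. J.~Hu and Xiao \cite{HX} derived
it, with the constant $2^{i(n-i)}$, from the Hodge index theorem. A very concise
version of this last argument, in the arithmetic setting, is given by F.~Hu and Song
\cite[Theorem~2.5]{HS}.

\medskip
Our proof does not pass through \eqref{eq:rKT}. The idea is easiest to see when
$X\subset\PP^N$ and $H$ is a hyperplane section. Write $(x,y,y',z)$ for a point of
$\Gamma_g\times\Gamma_f$, and $H_x,H_y,H_{y'},H_z$ for the four pullbacks of $H$. The
locus $\{y=y'\}$ may have many components, some of excess dimension, but one of them,
say $Z$, maps birationally onto $\Gamma_{f\circ g}$. This locus is defined by the
equations $y_ay'_b-y_by'_a=0$, which are sections of $H_y+H_{y'}$. We can therefore
descend from $\Gamma_g\times\Gamma_f$ to $Z$ in $n$ steps, each time imposing one
equation and keeping one component. What we discard has non-negative degree, so
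\[
\deg_{i,H}(f\circ g)\le
\bigl(H_x^{n-i}\cdot(H_y+H_{y'})^n\cdot H_z^i\cdot[\Gamma_g\times\Gamma_f]\bigr)
=\binom ni\deg_{i,H}(g)\deg_{i,H}(f).
\]
The equations only have to define the diagonal near its generic point. For this
reason the argument applies unchanged to a multiple of any big and nef divisor.

The tool used here is classical. Reducing to the diagonal and cutting by one
hypersurface at a time is the elementary proof of B\'ezout's inequality, see
\cite[Example~12.3.1]{Fulton} and \cite{Heintz}, and related bounds for components of
base loci appear in \cite[\S3]{EL}. The diagonal also has a long history in the study
of dynamical degrees \cite{DS04,DN,Truong}. The closest earlier statement we know is
the estimate of \cite[\S7.1]{Dang}, which bounds the diagonal of a generically finite
cover of $X$ by a product of divisors pulled back from $X\times X$. It is proved there
from Siu's inequality and a moving argument on a homogeneous variety, and it serves for
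the product formula. Our observation is that B\'ezout's argument gives a bound of this
kind directly, and that on $\Gamma_g\times\Gamma_f$ this bound already is
Theorem~\ref{thm:A}.

\medskip
As a complement, which is not needed for Theorem~\ref{thm:A}, we apply the method to
maps preserving a fibration. We recover the product formula of Dinh and Nguy\^en
\cite{DN}, proved in arbitrary characteristic in \cite{Truong} and
\cite[Theorem~4]{Dang}. The relative dynamical degrees $\lambda_j(f,X/Y)$ are defined
in \S\ref{sec:relative}.

\begin{mainthm}\label{thm:B}
Let $q\colon X\rto Y$ be a dominant rational map between projective varieties of
dimensions $n=l+e$ and $l$. Let $f\colon X\rto X$ and $\bar f\colon Y\rto Y$ be
dominant rational maps with $q\circ f=\bar f\circ q$. Then, for $0\le i\le n$,
\[
\lambda_i(f)=\max_{\max(0,i-e)\le a\le\min(i,l)}\lambda_a(\bar f)\,\lambda_{i-a}(f,X/Y).
\]
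\end{mainthm}

\subsection*{Organization of the paper}
Section~\ref{sec:intersection} lists the standard facts we use and proves B\'ezout's
inequality for nef divisors. Theorem~\ref{thm:A} is proved in
Section~\ref{sec:dynamics} and Theorem~\ref{thm:B} in Section~\ref{sec:mixed}.
Section~\ref{sec:comparison} compares the argument with those based on
\eqref{eq:rKT}.

\section{Intersection with Cartier divisors}\label{sec:intersection}

\subsection{General facts}

Varieties are reduced and irreducible. Divisors are Cartier and are taken up to linear
equivalence, so they can be pulled back by any morphism. If $\alpha=D_1\cdots D_k$ is a
product of $k$ divisors on a projective variety and $\zeta$ is a $k$-cycle, the
intersection number $(\alpha\cdot\zeta)$ is symmetric and multilinear in the $D_j$.
The following properties hold in every characteristic and without normality. See
\cite[Chapters~1--2]{Fulton} for (F1)--(F3), and \cite{Kleiman} and
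\cite[Chapter~1]{Debarre} for (F4) and (F5).

\begin{enumerate}
\item[(F1)] Let $s$ be a non-zero section of $\mathcal O_V(D)$ on a projective variety
$V$. The irreducible components $V_j$ of $\{s=0\}$ have codimension one in $V$, and
$(\alpha\cdot D\cdot[V])=\sum_j\mu_j(\alpha\cdot[V_j])$, where $\mu_j\ge1$ is the order
of $s$ along $V_j$.
\item[(F2)] (Projection formula.) One has
$(p^*\alpha\cdot\zeta)=(\alpha\cdot p_*\zeta)$ for every morphism $p$ of projective
varieties.
\item[(F3)] The number $(\pr_1^*\alpha\cdot\pr_2^*\alpha'\cdot[V\times V'])$ equals
$(\alpha\cdot[V])(\alpha'\cdot[V'])$ if $\alpha$ has exactly $\dim V$ factors, and is
zero otherwise.
\item[(F4)] Sums and pullbacks of nef divisors are nef. If $D_1,\dots,D_k$ are nef,
then $(D_1\cdots D_k\cdot[V])\ge0$ for every subvariety $V$ of dimension $k$.
\item[(F5)] (Kodaira's lemma.) A big divisor has a positive multiple of the form
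$A+E$, with $A$ very ample and $E$ effective. The pullback of a big divisor by a
generically finite surjective morphism is big.
\end{enumerate}

In particular, on a projective variety of dimension $n$, a product of $n$ big and nef
divisors is positive. Indeed, pass to multiples $A_j+E_j$ as in (F5) and replace them by
the $A_j$ one after the other. By (F1) and (F4) this does not increase the product,
and $(A_1\cdots A_n)>0$.

\subsection{B\'ezout's inequality for nef divisors}

\begin{lem}\label{lem:bezout}
Let $L$ be a nef divisor on a projective variety $W$, and let $B$ be the common zero
set of a family of sections of $\mathcal O_W(L)$. Let $Z$ be an irreducible component
of $B$, of codimension $c$ in $W$. Then for every product $\alpha$ of $\dim Z$ nef
divisors on $W$,
\[
(\alpha\cdot[Z])\le(\alpha\cdot L^c\cdot[W]).
\]
\end{lem}

\begin{proof}
We use induction on $c$. If $c=0$, then $Z=W$. If $c>0$, then $B\ne W$, so some section
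$s$ of the family is non-zero. Choose an irreducible component $W'$ of $\{s=0\}$
containing $Z$. Then $Z$ has codimension $c-1$ in $W'$, and it is a component of
$B\cap W'$, the zero set of the restricted family. Hence
\[
(\alpha\cdot[Z])\le(\alpha\cdot L^{c-1}\cdot[W'])\le(\alpha\cdot L^c\cdot[W]).
\]
The first inequality is the induction hypothesis. The second follows from (F1),
because every component of $\{s=0\}$ has non-negative intersection with
$\alpha\cdot L^{c-1}$ by (F4).
\end{proof}

\subsection{Equations for the diagonal}\label{sec:diagonal}

Let $H$ be a big divisor on a projective variety $X$. By (F5), there is $m\ge1$ such
that $|mH|$ maps $X$ birationally onto its image: if $mH=A+E$, it embeds the complement
of $E$. For any such $m$, a basis $s_0,\dots,s_N$ of $H^0(X,\mathcal O_X(mH))$ defines
an injective morphism $U\to\PP^N$ on some dense open set $U\subset X$. The
\emph{minors}
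\begin{equation}\label{eq:minors}
s_a(y)\,s_b(y')-s_b(y)\,s_a(y'),\qquad 0\le a,b\le N,
\end{equation}
are sections of $m(\pr_1^*H+\pr_2^*H)$ on $X\times X$. For $y,y'\in U$, they all vanish
at $(y,y')$ if and only if $y=y'$.

\section{Application to dynamics}\label{sec:dynamics}

\subsection{Degrees of rational maps}

It is convenient to let the source and the target differ. In this section
$X_1,X_2,X_3$ are projective varieties of dimension $n$, with big and nef divisors
$H_1,H_2,H_3$, and $0\le i\le n$.

\begin{defi}
For a dominant rational map $f\colon X_1\rto X_2$ with graph
$\Gamma_f\subset X_1\times X_2$, set
\[
\deg_i(f)=(\pi_1^*H_1^{n-i}\cdot\pi_2^*H_2^i\cdot[\Gamma_f]).
\]
\end{defi}

Both projections of $\Gamma_f$ are generically finite and surjective. So $\deg_i(f)$
is a product of big and nef divisors, and it is positive.

\subsection{Sub-multiplicativity}

\begin{thm}\label{thm:sub}
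Let $m\ge1$ be such that $|mH_2|$ maps $X_2$ birationally onto its image. Then all
dominant rational maps $g\colon X_1\rto X_2$ and $f\colon X_2\rto X_3$ satisfy
\[
\deg_i(f\circ g)\le\binom ni m^n\,\deg_i(f)\deg_i(g).
\]
\end{thm}

\begin{proof}
Consider the $2n$-dimensional projective variety
\[
W=\Gamma_g\times\Gamma_f\subset X_1\times X_2\times X_2\times X_3 .
\]
Denote its points by $(x,y,y',z)$, and let $H_x,H_y,H_{y'},H_z$ be the pullbacks of
$H_1,H_2,H_2,H_3$ from the four factors. They are nef. The minors \eqref{eq:minors} of
$|mH_2|$ give sections of $m(H_y+H_{y'})$ on $W$. Let $B$ be their common zero set.

Take $U\subset X_2$ as in \S\ref{sec:diagonal}, small enough that $f$ is regular on
$U$. Since $g$ is dominant, there is a dense open set $U_1\subset X_1$ on which $g$ is
regular and takes its values in $U$. The conditions $x\in U_1$, $y'\in U$ define the
open subset
\[
\Omega=\{(x,g(x),y',f(y')) : x\in U_1,\ y'\in U\}
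\]
of $W$, and by \S\ref{sec:diagonal},
\[
B\cap\Omega=\{(x,g(x),g(x),f(g(x))) : x\in U_1\}\simeq U_1 .
\]
This is a non-empty irreducible open subset of $B$. Its closure $Z$ is therefore an
irreducible component of $B$. It has codimension $n$ in $W$, and the projection to
$(x,z)$ maps it birationally onto $\Gamma_{f\circ g}$. By (F2) and
Lemma~\ref{lem:bezout},
\[
\deg_i(f\circ g)=(H_x^{n-i}\cdot H_z^i\cdot[Z])
\le m^n\bigl(H_x^{n-i}\cdot(H_y+H_{y'})^n\cdot H_z^i\cdot[\Gamma_g\times\Gamma_f]\bigr).
\]
Expand $(H_y+H_{y'})^n$. By (F3), only the term $\binom niH_y^i\cdot H_{y'}^{n-i}$
contributes, and the right-hand side equals $\binom nim^n\deg_i(g)\deg_i(f)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

Assertion (i) is Theorem~\ref{thm:sub} with all three pairs $(X_j,H_j)$ equal to
$(X,H)$. For (ii), write $f$ as the composition
\[
(X,H)\xrightarrow{\ \Id\ }(X,H')\overset{f}{\rto}(X,H')\xrightarrow{\ \Id\ }(X,H),
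\]
and choose $m'$ such that $|m'H'|$ maps $X$ birationally onto its image. Two
applications of Theorem~\ref{thm:sub} give
\[
\deg_{i,H}(f)\le{\binom ni}^2(m')^{2n}\,(H^{n-i}\cdot H'^{\,i})\,
(H'^{\,n-i}\cdot H^i)\,\deg_{i,H'}(f).
\]
Exchanging $H$ and $H'$ gives the opposite bound. As the degrees are positive, (ii)
follows. \qed

\begin{rem}
Let $\varphi\colon X'\rto X$ be birational, with $X'$ projective and endowed with any
big and nef divisor. Using $\varphi$ and $\varphi^{-1}$ in place of the two identity
maps, we see that $\deg_i(\varphi^{-1}\circ f\circ\varphi)/\deg_i(f)$ lies between two
positive constants independent of $f$. Thus degree growth, and in particular
$\lambda_i$, is invariant under birational conjugacy.
\end{rem}

\begin{rem}
As in \cite{Dang}, degrees are only defined here for dominant maps, and (ii) needs this
convention. For instance, let $X$ be the blow-up of $\PP^2$ at a point, and let $f$ map
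$X$ onto the exceptional curve. The formula for $\deg_{1,H}(f)$ gives zero when $H$ is
the pullback of a line, and a positive number when $H$ is ample.
\end{rem}

\section{Mixed degree formula}\label{sec:mixed}

By a \emph{fibration} we mean a surjective morphism $q\colon X\to Y$ between projective
varieties of dimensions $n=l+e$ and $l$, together with big and nef divisors $H$ on $X$
and $H_Y$ on $Y$. We put $K=q^*H_Y$, and we use the same letters on every fibration.
Fix $0\le i\le n$, let $J$ be the set of integers $a$ with
$\max(0,i-e)\le a\le\min(i,l)$, and set
\[
u_a=K^a\cdot H^{i-a},\qquad v_a=K^{l-a}\cdot H^{e-i+a}\qquad(a\in J).
\]
Let $f$ be a dominant rational map between projective varieties of dimension $n$. If
$\alpha$ is a product of $n-i$ divisors on the source and $\beta$ is a product of $i$
divisors on the target, we write
\[
\langle\alpha,\beta\rangle_f=(\pi_1^*\alpha\cdot\pi_2^*\beta\cdot[\Gamma_f]).
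\]

\subsection{Sub-multiplicativity of mixed degrees}

The next statement plays the role of the diagonal estimate of \cite[\S7.1]{Dang}. To
prove it, we cut first by equations coming from the base.

\begin{prop}\label{prop:mixed}
For every fibration $q\colon X_2\to Y$ there is a constant $C\ge1$ with the following
property. Let $g\colon X_1\rto X_2$ and $f\colon X_2\rto X_3$ be dominant rational maps
between projective varieties of dimension $n$. Let $\alpha$ be a product of $n-i$ nef
divisors on $X_1$, and $\beta$ a product of $i$ nef divisors on $X_3$. Then
\[
\langle\alpha,\beta\rangle_{f\circ g}\le
C\sum_{c\in J}\langle\alpha,u_c\rangle_g\,\langle v_c,\beta\rangle_f .
\]
\end{prop}

\begin{proof}
Applying \S\ref{sec:diagonal} to $(Y,H_Y)$ gives an integer $k$ and a dense open set
$V\subset Y$ on which $|kH_Y|$ is injective. By generic flatness, we may assume that
$q$ is flat over $V$. We keep the notation $m,W,B,\Omega,Z$ of the proof of
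Theorem~\ref{thm:sub}, with $U$ chosen inside $q^{-1}(V)$.

The minors of $|kH_Y|$, evaluated at $(q(y),q(y'))$, are sections of $k(K_y+K_{y'})$ on
$W$. Their common zero set $B'$ contains $Z$, and
\[
B'\cap\Omega\simeq\{(x,y')\in U_1\times U : q(g(x))=q(y')\}.
\]
This is the underlying set of $U_1\times_VU$, which is flat of relative dimension $e$
over $U_1$. So it has pure dimension $n+e$ \cite[Corollary~III.9.6]{Hartshorne}. Let
$W'$ be a component of $B'$ containing $Z$. It meets $\Omega$, hence has codimension $l$
in $W$. Moreover $Z$ is a component of $B\cap W'$, of codimension $e$ in $W'$.

Let $\gamma$ be the product of the pullbacks of $\alpha$ and $\beta$ to $W$.
Lemma~\ref{lem:bezout}, applied to $Z\subset W'$ and then to $W'\subset W$, gives
\begin{align*}
\langle\alpha,\beta\rangle_{f\circ g}=(\gamma\cdot[Z])
&\le m^ek^l\bigl(\gamma\cdot(H_y+H_{y'})^e\cdot(K_y+K_{y'})^l\cdot[W]\bigr)\\
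&=m^ek^l\sum_{c\in J}\binom lc\binom e{i-c}
\langle\alpha,u_c\rangle_g\,\langle v_c,\beta\rangle_f ,
\end{align*}
where the last equality is (F3).
\end{proof}

When the source and the target of $f$ are both fibrations, let
$M(f)=(\langle v_a,u_b\rangle_f)_{a,b\in J}$. This matrix has non-negative entries, and
Proposition~\ref{prop:mixed} gives, entry by entry,
\begin{equation}\label{eq:matrix}
M(f\circ g)\le C\,M(g)\,M(f).
\end{equation}

\subsection{Relative degrees}\label{sec:relative}

Let $q_1\colon X_1\to Y_1$ and $q_2\colon X_2\to Y_2$ be fibrations. We call a dominant
rational map $f\colon X_1\rto X_2$ \emph{fibered} if $q_2\circ f=\bar f\circ q_1$ for
some dominant rational map $\bar f\colon Y_1\rto Y_2$. Its \emph{relative degrees} are
\[
\reldeg_j(f)=\bigl(\pi_1^*(K^l\cdot H^{e-j})\cdot\pi_2^*H^j\cdot[\Gamma_f]\bigr),
\qquad0\le j\le e.
\]

\begin{lem}\label{lem:triangular}
If $f$ is fibered, then $M(f)_{a,b}=0$ for $b>a$, and
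\[
M(f)_{a,a}=\deg_a(\bar f)\,\reldeg_{i-a}(f)/(H_{Y_1}^l).
\]
\end{lem}

\begin{proof}
The map $q_1\times q_2$ restricts to a morphism
$\varpi\colon\Gamma_f\to\Gamma_{\bar f}$. Let $\bar\pi_1,\bar\pi_2$ be the projections
of $\Gamma_{\bar f}$. The cycle class
$\zeta=\pi_1^*H^{e-i+a}\cdot\pi_2^*H^{i-b}\cdot[\Gamma_f]$ has dimension $l-a+b$, and by
(F2),
\[
M(f)_{a,b}=(\bar\pi_1^*H_{Y_1}^{l-a}\cdot\bar\pi_2^*H_{Y_2}^b\cdot\varpi_*\zeta).
\]
If $b>a$, then $\varpi_*\zeta=0$ because $\dim\Gamma_{\bar f}=l$. If $b=a$, then
$\varpi_*\zeta=t[\Gamma_{\bar f}]$ for an integer $t$. In that case
$M(f)_{a,a}=t\deg_a(\bar f)$, while
$\reldeg_{i-a}(f)=(\pi_1^*K^l\cdot\zeta)=t\,(H_{Y_1}^l)$.
\end{proof}

Suppose for a moment that $i\le e$, so that $0\in J$. For fibered maps $f$ and $g$,
Lemma~\ref{lem:triangular} turns the $(0,0)$ entry of \eqref{eq:matrix} into
\[
\reldeg_i(f\circ g)\le C\,\reldeg_i(f)\,\reldeg_i(g).
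\]
Hence $\lambda_i(f,X/Y)=\lim_p\reldeg_i(f^p)^{1/p}$ exists for every fibered self-map
$f$. Composing on both sides with birational fibered maps, as in \S\ref{sec:proofA},
shows that this limit depends neither on $H$ and $H_Y$ nor on the birational models of
$X$ and $Y$. When $q$ is only a dominant rational map, the limit is defined by replacing
$X$ with the graph of $q$.

\subsection{Proof of Theorem \ref{thm:B}}

By birational invariance, we may assume that $q$ is a morphism. Choose $H_Y$ ample, and
$H=A+K$ with $A$ ample. Let $\|\cdot\|$ denote the largest absolute value of an entry of
a matrix. There is a constant $C'$ such that every dominant $h\colon X\rto X$ satisfies
\begin{equation}\label{eq:norm}
\|M(h)\|\le\deg_i(h)\le C'\|M(h)\| .
\end{equation}
The first inequality follows from (F4), as $K$ and $H-K$ are nef. For the second, apply
Proposition~\ref{prop:mixed} twice to $\Id\circ h\circ\Id$, which gives
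\[
\deg_i(h)\le C^2\sum_{a,b\in J}\langle H^{n-i},u_a\rangle_{\Id}\,M(h)_{a,b}\,
\langle v_b,H^i\rangle_{\Id}.
\]

We conclude with a triangular matrix argument, as in \cite[\S7.3]{Dang}. By
Lemma~\ref{lem:triangular}, the spectral radius of $M(f^r)$ is its largest diagonal
entry,
\[
\rho_r=\max_{a\in J}\ \deg_a(\bar f^{\,r})\,\reldeg_{i-a}(f^r)/(H_Y^l).
\]
By \eqref{eq:matrix} and \eqref{eq:norm}, we have
$\deg_i(f^{rp})\le C'C^p\|M(f^r)^p\|$. Taking $p$-th roots and letting $p\to\infty$
gives $\lambda_i(f)^r\le C\rho_r$. Together with \eqref{eq:norm}, this yields
\[
C^{-1}\lambda_i(f)^r\le\rho_r\le\deg_i(f^r).
\]
Therefore
$\lambda_i(f)=\lim_r\rho_r^{1/r}=\max_{a\in J}\lambda_a(\bar f)\lambda_{i-a}(f,X/Y)$.
\qed

\section{Comparison with earlier approaches}\label{sec:comparison}

The proofs based on \eqref{eq:rKT} work on the $n$-dimensional variety $Z$ of
\S\ref{sec:dynamics}, or on a model of it. There, submultiplicativity is a quadratic
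relation between intersection numbers, and a substantial theorem is used to produce it.
In \cite{Dang} this is Siu's criterion on complete intersection subschemes, which rests
on asymptotic Riemann--Roch estimates. In \cite{JL} it is the volume formula for
multipoint Okounkov bodies, and in \cite{HX,HS} it is the Hodge index theorem.

On $\Gamma_g\times\Gamma_f$, the product $\deg_i(f)\deg_i(g)$ is a single intersection
number. The inequality then says only that the components discarded in
Lemma~\ref{lem:bezout} have non-negative degree. The sections used are written down in
\eqref{eq:minors}, so none has to be found by counting dimensions. No divisor is
perturbed or put in general position, and the topological degrees of $f$ and $g$ never
appear. For very ample divisors, even the theorems of Kleiman and Kodaira in (F4) and
(F5) are not needed to prove Theorem~\ref{thm:sub}, since every divisor in its proof is
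then globally generated.

The price is the value of the constant, which Theorem~\ref{thm:A} leaves free. We obtain
$\binom nim^n$, whereas \cite{Dang} gives $(n-i+1)^i/(H^n)$ and \cite{JL} gives
$\binom ni/(H^n)$. In particular, we do not reprove \eqref{eq:rKT} itself.

\begin{thebibliography}{Dan20}

\bibitem[Dan20]{Dang}
N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties},
Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1268--1310; arXiv:1701.07760.

\bibitem[Deb01]{Debarre}
O. Debarre, \emph{Higher-dimensional algebraic geometry}, Universitext, Springer, 2001.

\bibitem[DN11]{DN}
T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate
meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem[DS04]{DS04}
T.-C. Dinh and N. Sibony, \emph{Regularization of currents and entropy}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{37} (2004), 959--971.

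\bibitem[DS05]{DS05}
T.-C. Dinh and N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une
application rationnelle}, Ann. of Math. (2) \textbf{161} (2005), 1637--1644.

\bibitem[EL99]{EL}
L. Ein and R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math.
\textbf{137} (1999), 427--448.

\bibitem[Ful98]{Fulton}
W. Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Har77]{Hartshorne}
R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer,
1977.

\bibitem[Hei83]{Heintz}
J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed
fields}, Theoret. Comput. Sci. \textbf{24} (1983), 239--277.

\bibitem[HS26]{HS}
F. Hu and J. Song, \emph{Height growth of rational self-maps}, arXiv:2610.33570.

\bibitem[HX23]{HX}
J. Hu and J. Xiao, \emph{Intersection theoretic inequalities via Lorentzian
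polynomials}, arXiv:2304.04191.

\bibitem[JL21]{JL}
C. Jiang and Z. Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov
bodies}, arXiv:2112.02847.

\bibitem[Kle66]{Kleiman}
S. L. Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. (2)
\textbf{84} (1966), 293--344.

\bibitem[Pop16]{Pop}
D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes},
Math. Ann. \textbf{364} (2016), 649--655.

\bibitem[RS97]{RS}
A. Russakovskii and B. Shiffman, \emph{Value distribution for sequences of rational
mappings and complex dynamics}, Indiana Univ. Math. J. \textbf{46} (1997), 897--932.

\bibitem[Tru20]{Truong}
T. T. Truong, \emph{Relative dynamical degrees of correspondences over a field of
arbitrary characteristic}, J. Reine Angew. Math. \textbf{758} (2020), 139--182;
arXiv:1605.05049.

\bibitem[Xia15]{Xiao}
J. Xiao, \emph{Weak transcendental holomorphic Morse inequalities on compact K\"ahler
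manifolds}, Ann. Inst. Fourier (Grenoble) \textbf{65} (2015), 1367--1379.

\end{thebibliography}

\end{document}
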